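# Bismut's hypoelliptic Laplacian with boundary: a short proof and a correction of the Nier–Shen theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Nier and Shen says that Bismut's hypoelliptic Laplacian with reflection boundary conditions is maximal accretive up to a constant, satisfies subelliptic estimates, and commutes with the differential and the codifferential. It cannot be proved as stated, because the commutation fails on the Euclidean disc. We give a short proof of all the other assertions, for arbitrary boundaries and with better exponents. We then prove that the commutation holds if and only if the metrics extend by reflection to $C^1$ metrics. When they do not, no change of the boundary condition on 1-forms gives both accretivity and commutation.

## 1. Introduction

### 1.1 Setting

The setting is that of [NS]. Let $(Q,g)$ be a compact Riemannian $n$-manifold with boundary. Near $\partial Q$ we use coordinates with $Q=\{q^1\le0\}$ and $g_{1j}=\delta_{1j}$. The second fundamental form is $\mathrm{II}_{jk}=\frac12\partial_{q^1}g_{jk}|_{q^1=0}$.

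Let $\mathfrak f$ be a flat bundle with a Hermitian metric, and let $\nu$ be a flat unitary involution of $\mathfrak f|_{\partial Q}$. We always use flat frames of $\mathfrak f$. Then $\nu$ is a constant matrix and the metric is a matrix $G(q)$. Put $\omega_i=G^{-1}\partial_{q^i}G$.

On $X=T^*Q$ put $h=|p|^2/2$, $\rho=(1+|p|^2)^{1/2}$ and $v^i=g^{ij}p_j$. We use the dual frames
$$e_i=\partial_{q^i}+\Gamma_{ij}^kp_k\partial_{p_j},\quad \hat e^j=\partial_{p_j},\qquad e^i=dq^i,\quad \hat e_j=dp_j-\Gamma_{ij}^kp_k\,dq^i .$$
The geodesic vector field is $Y=v^ie_i$. A section of $F=\Lambda T^*X\otimes\mathfrak f$ is written $s=s_I^J\,e^I\hat e_J$, with horizontal degree $N_H=|I|$ and vertical degree $N_V=|J|$. The fibrewise gradient $\nabla^V$ and Laplacian $\Delta^V$ act on the coefficients $s_I^J$.

The metric on $F$ is induced by $G$ and
$$\langle e^i,e^j\rangle=\rho^{-1}g^{ij},\qquad\langle e^i,\hat e_j\rangle=0,\qquad\langle\hat e_i,\hat e_j\rangle=\rho\, g_{ij}.$$
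Let $H=L^2(X,dq\,dp;F)$, and let $H_1\subset H$ be the space with norm
$$\|s\|_1^2=\|\nabla^Vs\|^2+\|\rho s\|^2.$$
This is equivalent to the harmonic oscillator norm $\|(1+\mathcal O)^{1/2}s\|$ of [NS].

Over a closed manifold containing $Q$, Lebeau's space $\mathcal W^1$ has the norm $\|\rho^2s\|+\|\rho\nabla^Vs\|+\sum_i\|\nabla_{e_i}s\|$, computed in charts. For $0<\mu<1$, $\mathcal W^\mu$ is the interpolation space $[L^2,\mathcal W^1]_\mu$. On $X$ one takes restrictions.

For $b\in\mathbb R\setminus\{0\}$, Bismut's sesquilinear form $\eta_b$ on $F$ is induced by $G$ and
$$\eta_b(e^i,e^j)=0,\qquad \eta_b(\hat e_j,e^i)=-\eta_b(e^i,\hat e_j)=\delta^i_j/b,\qquad\eta_b(\hat e_i,\hat e_j)=g_{ij}/b^2 .$$
Put $(s,t)_b=\int_X\eta_b(s,t)\,dq\,dp$ and $d_h=e^{-h}d\,e^h$. The codifferential $\delta_b$ is defined by $(\delta_bs,t)_b=(s,d_ht)_b$ for interior test sections. The hypoelliptic Laplacian is $B_b=\frac14(d_h\delta_b+\delta_bd_h)$.

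Bismut's Weitzenböck formula [Bi] reads
$$B_b=\frac{-\Delta^V+|p|^2+2N_V-n}{4b^2}-\frac1{2b}\Big(\mathcal L_Y+\tfrac12\omega_i(v^i+\partial_{p_i})\Big)+\Theta. \tag{1}$$
Here $\Theta$ is a combination of the operators $e^i\wedge\mathbf i_{\hat e^j}$ and $e^i\wedge e^j\wedge\mathbf i_{\hat e^k}\mathbf i_{\hat e^l}$, with smooth coefficients depending only on $q$. In degree zero, (1) becomes
$$B_b(e^{-h}w)=e^{-h}\Big[\frac{-\Delta^V+2p_i\partial_{p_i}}{4b^2}-\frac1{2b}\big(Y+\tfrac12\omega_i\partial_{p_i}\big)\Big]w. \tag{2}$$

On $\partial X$ define the involution
$$(Ss)_I^J(q',p_1,p')=(-1)^{|I\cap\{1\}|+|J\cap\{1\}|}\,\nu\,s_I^J(q',-p_1,p').$$
The realizations of [NS] have the following domains (the traces are defined in §2):
$$\begin{aligned}
D(\bar B_b)&=\{s\in H:\ \nabla^Vs,\ B_bs\in H,\quad(1-S)\,s|_{\partial X}=0\},\\
D(\bar d_h)&=\{s\in H:\ d_hs\in H,\quad(1-S)\,\mathbf i_{e_1}(e^1\wedge s)|_{\partial X}=0\},\\
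D(\bar\delta_b)&=\{s\in H:\ \delta_bs\in H,\quad(1-S)\,\hat e_1\wedge\mathbf i_{\hat e^1}s|_{\partial X}=0\}.
\end{aligned}$$
All three contain the space $\mathcal C$ of compactly supported sections that are smooth up to the boundary and satisfy $Ss=s$ there.

We say that $\bar B_b$ *commutes* with a closed operator $T$ if its semigroup and all its resolvents preserve $D(T)$ and commute with $T$ on it.

### 1.2 Previous results

For closed $Q$, maximal subelliptic estimates are due to Lebeau [Le]. Nier, Sang and White [NSW] gave another proof. With a boundary, accretivity and subelliptic estimates are due to Nier [N].

The main theorem of Nier and Shen [NS, Theorem 1.3] asserts the following.

- **(A)** For large $C$, the operator $C+\bar B_b$ is maximal accretive with core $\mathcal C$, and $\operatorname{Re}\langle s,(C+B_b)s\rangle\gtrsim\|s\|_1^2$.
- **(B)** For $s\in D(\bar B_b)$ and $\lambda\in\mathbb R$,
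$$\|s\|_1+\|s\|_{\mathcal W^{1/3}}+\langle\lambda\rangle^{1/4}\|s\|+\big\||p_1|^{1/2}\rho^{-1}s\big\|_{L^2(\partial X)}\lesssim\|(C+B_b-i\lambda)s\|.$$
- **(C)** $\bar B_b$ commutes with $\bar d_h$ and with $\bar\delta_b$.

The square in (A) is missing in their statement but present in their §6.3. Their Theorems 1.1 and 1.2 add that $\bar d_h$ and $\bar\delta_b$ are closed, have smooth cores, and have square zero, in the sense that the range lies in the kernel.

Their proof uses both [N] and [Le]. They leave open whether (B) is optimal [NS, §1.4]. I know of no other proof and of no earlier correction.

### 1.3 Assertion (C) is false

Let $Q$ be the Euclidean unit disc, with $\mathfrak f$ trivial and $\nu=1$. Use polar coordinates $q^1=r-1$, $q^2=\theta$, and set
$$u=e^{-h}p_2 .$$
This function is even in $p_1$ and rapidly decreasing, so $u\in D(\bar B_b)\cap D(\bar d_h)$. The angular momentum $p_2$ is linear on the fibres and satisfies $Yp_2=0$. By (2), $B_bu=\mu u$ with $\mu=1/(2b^2)$.

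If (C) held, we would get
$$(z-\mu)^{-1}d_hu=\bar d_h(z-\bar B_b)^{-1}u=(z-\bar B_b)^{-1}d_hu\in D(\bar B_b).$$
But $\Gamma^2_{12}=1/r$ and $\Gamma^1_{22}=-r$. So at $r=1$,
$$d_hu=e^{-h}dp_2=e^{-h}(\hat e_2+p_2e^1-p_1e^2),\qquad(1-S)d_hu=2e^{-h}(p_2e^1-p_1e^2)\neq0 .$$
Hence $d_hu\notin D(\bar B_b)$, and (C) fails. The $e^2$ term also shows that $d_hu\notin D(\bar d_h)$.

One step that fails is in [NS, §4.2]. There the bundle obtained by gluing two copies of the frame $(e,\hat e)$ is identified with the exterior algebra of a smooth double. When $\mathrm{II}\ne0$, the glued frames have different pull-backs to $\partial X$.

### 1.4 Results

**Theorem 1.** *For arbitrary data and $b\ne0$, the operators $\bar d_h,\bar\delta_b,\bar B_b$ are closed, and $\mathcal C$ is a core for each. For every large $C$, the operator $C+\bar B_b$ is maximal accretive and has compact resolvent. For $s\in D(\bar B_b)$ and $\lambda\in\mathbb R$,*
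$$\|s\|_1^2\lesssim\operatorname{Re}\langle s,(C+B_b)s\rangle, \tag{3}$$
$$\|\rho s\|_1+\|s\|_{\mathcal W^{4/9}}+\langle\lambda\rangle^{4/11}\|s\|+\|\rho^{-1/4}s\|_{L^2(\partial X)}\lesssim\|(C+B_b-i\lambda)s\| . \tag{4}$$

The implied constants do not depend on $s$ or $\lambda$. Theorem 1 contains (A) and improves every term of (B). In particular, (B) is not optimal.

The right hypothesis for (C) is
$$\mathrm{II}=0\quad\text{and}\quad\nu\omega_1\nu=-\omega_1\qquad\text{on }\partial Q. \tag{R}$$
For $\nu=\pm1$ and $G=e^{-2V}$, this says that $\partial Q$ is totally geodesic and that the normal derivative of $V$ vanishes.

**Theorem 2.**

1. *$\bar B_b$ commutes with $\bar d_h$ if and only if (R) holds. The same is true for $\bar\delta_b$.*
2. *$\bar d_h$ has square zero if and only if $\mathrm{II}=0$. The same is true for $\bar\delta_b$.*
3. *Suppose (R) fails, and let $z\notin\operatorname{Spec}\bar B_b$. No realization of $B_b$ on the 1-forms in $H$ that is accretive up to a constant has a domain containing $d_h(z-\bar B_b)^{-1}f$ for all $f\in\mathcal C$ of degree zero.*

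Thus each assertion of [NS, Theorems 1.1–1.3] is proved in exactly the cases where it is true. Part 3 shows that (A) and (C) cannot both be saved by changing the boundary condition in positive degree.

### 1.5 Tools and credit

We use no result of [NS], [N] or [Le]. Besides (1) and standard functional analysis, we use two classical facts.

- **Friedrichs' lemma** [F]. Let $a$ be Lipschitz, let $u\in L^2$ have compact support, and let $J_\varepsilon$ be a mollifier. Then $[a\partial_k,J_\varepsilon]u$ has $L^2$ norm $O(\|a\|_{\rm Lip}\|u\|)$ and tends to $0$ in $L^2$.
- **Multipliers** [LM, Ch. 1, §11]. Bounded Lipschitz functions and the indicator of a half-space are multipliers of $H^{1/3}(\mathbb R^n)$.

Reflection is a standard device for specular boundary conditions [NS, GHJO, DGY]. The existence argument is that of J.-L. Lions, used in kinetic theory by Degond [D]. Estimate (11) below is the classical Kolmogorov estimate (see [Bo, NSW]), and we include its proof. From [NS] we take two ideas: bootstrapping below regularity $1/2$, and treating $\delta_b$ by duality.

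There are three main simplifications. One approximation lemma handles all three operators. One Fourier weight gives all the subelliptic estimates, with no dyadic decomposition or half-space theory. Commutation is proved directly for one resolvent, with no high powers or smoothing of the semigroup.

## 2. Reflection and approximation

For $P=d_h,\ \delta_b,\ B_b$, put respectively $P'=\delta_{-b},\ d_h,\ B_{-b}$. Since $\overline{(s,t)_b}=(t,s)_{-b}$, we have $(Ps,t)_b=(s,P't)_b$ for interior test sections.

In the frame $\rho^{1/2}e^i,\rho^{-1/2}\hat e_j$, the matrix of $\eta_b$, its inverse and their vertical derivatives are bounded. Hence $(s,t)_b=\langle\Phi s,t\rangle$, where $\Phi$ is an automorphism of both $H$ and $H_1$.

Cover $Q$ by finitely many charts in which $g^{ij}$ is close enough to $\delta^{ij}$ for Lemma 5 below. In a chart we use the coordinates $(x,v)$, with $x=q$, and identify a section with its vector of coefficients. Then
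$$P=A^i\partial_{x^i}+P^V,\qquad\text{with}\quad A^i=e^i\wedge,\quad-b^{-1}\mathbf i_{\hat e^i},\quad-\frac{v^i}{2b}\quad\text{respectively}.$$
The operator $P^V$ differentiates only in $v$, and its coefficients are polynomial in $v$. In the first two cases $A^i$ is a constant matrix and $P^V$ has order one. In all cases $S$ anticommutes with $A^1$ and commutes with the other $A^i$.

**Traces.** Suppose $s,Ps\in H$, and also $\nabla^Vs\in H$ if $P=B_b$. The equation shows that $\partial_{x^1}(A^1s)$ is $L^2$ in $x^1$ with values in $H^{-1}_{\rm loc}$. So $A^1s$ has a distributional trace on $\partial X$.

For $P=B_b$, locally $v^1s\in L^2_{x^1}(H^1_vH^{-1}_{x'})$ and $\partial_{x^1}(v^1s)\in L^2_{x^1}(H^{-1}_vH^{-1}_{x'})$. The trace therefore lies locally in $L^2_vH^{-1}_{x'}$ [LM, Ch. 1, Theorem 3.1]. Dividing by $v^1$ defines $s|_{\partial X}$ for almost every $v$.

Since $(1+S)A^1=A^1(1-S)$, each of the three boundary conditions reads
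$$(1+S)(A^1s)|_{\partial X}=0. \tag{5}$$

**Lemma 3.** *Let $s,f\in H$, with $\nabla^Vs\in H$ if $P=B_b$. Then $s\in D(\bar P)$ and $Ps=f$ if and only if $(s,P't)_b=(f,t)_b$ for all $t\in\mathcal C$.*

*Proof.* For interior test sections the identity says $Ps=f$. Given this, integration by parts yields
$$(Ps,t)_b-(s,P't)_b=\int_{\partial X}\eta_b(A^1s,t)\,dq'dp .$$
The involution $S$ preserves this boundary pairing, and $t|_{\partial X}$ runs over all $S$-invariant test sections. So the right side always vanishes exactly when (5) holds. ∎

**Reflection.** In a boundary chart put $(\Sigma s)(x^1,\cdot)=S\,s(-x^1,\cdot)$. Extend $s$ to $x^1>0$ by $\Sigma s$, and extend $P$ by $\Sigma P\Sigma$. Call the extensions $\tilde s$ and $\tilde P$. In interior charts the tilde does nothing.

We have $\tilde P=A^i\partial_{x^i}+\tilde P^V$, where the coefficients of $\tilde P^V$ may jump at $x^1=0$. The jump of $A^1\tilde s$ there is $-(1+S)(A^1s)|_{\partial X}$. Hence
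$$\text{(5) holds}\iff\tilde P\tilde s=\widetilde{Ps}\ \text{ as distributions across }x^1=0. \tag{6}$$
By (1),
$$4b^2\tilde B_b=K+a^j\partial_{v^j}+a^0,\qquad K=-g^{ij}(x)\partial_{v^i}\partial_{v^j}-2b\,v\cdot\partial_x. \tag{7}$$
Here $g^{ij}$ is extended evenly in $x^1$, so it is Lipschitz. Only $a^j$ and $a^0$ can jump.

Let $\mathcal D$ be the span of the sections $s$ that are compactly supported over one chart and have $\tilde s$ smooth. Then $\mathcal D\subset\mathcal C$.

**Lemma 4.** *If $s\in D(\bar P)$, there are $s_k\in\mathcal D$ with $s_k\to s$ and $Ps_k\to Ps$ in $H$. If $s\in D(\bar B_b)\cap D(\bar d_h)$, one sequence works for both operators.*

*Proof.* Let $\theta_N=\theta(|p|/N)$, where $\theta\in C_c^\infty(\mathbb R)$ equals $1$ near $0$. The horizontal derivatives of $|p|$ vanish. So $[d_h,\theta_N]=d\theta_N\wedge$ has norm $O(N^{-1/2})$, and by transposition so does $[\delta_b,\theta_N]$. By (1),
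$$\|[B_b,\theta_N]s\|\lesssim N^{-1}(\|\nabla^Vs\|+\|s\|).$$
Multiplication by $\theta_N$ or by a smooth function of $q$ preserves (5). We may therefore assume that $s$ has compact support over one chart. By (6), $\tilde P\tilde s\in L^2$. We use radial mollifiers, which commute with $\Sigma$.

If $s\in D(\bar B_b)$, then $\partial_v\tilde s\in L^2$. Otherwise $P$ is $d_h$ or $\delta_b$, and we first mollify in $v$ alone. This commutes with the constant-coefficient part $A^i\partial_{x^i}$. The commutator with $\tilde P^V$ tends to $0$, by Friedrichs' lemma for each fixed $x$ and dominated convergence. So in all cases we may assume $\partial_v\tilde s\in L^2$.

Now let $J_\varepsilon$ mollify in $(x,v)$. Friedrichs' lemma applies to the terms $A^i\partial_{x^i}\tilde s$ and $g^{ij}\partial_{v^i}(\partial_{v^j}\tilde s)$. Every other term is a locally bounded coefficient times one of the $L^2$ functions $\tilde s$, $\partial_v\tilde s$. Hence $\tilde PJ_\varepsilon\tilde s\to\tilde P\tilde s$ in $L^2$. The restriction of $J_\varepsilon\tilde s$ to $X$ belongs to $\mathcal D$. ∎

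Lemma 3 shows that $\bar d_h$ and $\bar\delta_b$ are closed. Lemma 4 gives all the core statements. Together they give
$$(Ps,t)_b=(s,P't)_b\qquad\text{for }s\in D(\bar P),\ t\in D(\bar{P'}). \tag{8}$$

## 3. Maximal accretivity

Let $\nabla$ be the connection on $F$ pulled back from the Levi-Civita connection and the unitary connection $d+\frac12\omega$ on $\mathfrak f$. Since $Y\rho=0$, we have $Y|s|^2=2\operatorname{Re}\langle s,\nabla_Ys\rangle$ pointwise.

By the Jacobi equation, the derivation $\mathcal L_Y-\nabla_Y$ of $\Lambda T^*X$ sends $e^i$ to $g^{ij}\hat e_j$. It sends $\hat e_j$ to a combination of the $e^i$ with coefficients $O(|p|^2)$. Both maps have norm $O(\rho)$ in the weighted metric. Also $\Theta$ is bounded. So (1) has the form
$$B_b=\frac{-\Delta^V+|p|^2}{4b^2}-\frac1{2b}\nabla_Y+O(1)\nabla^V+O(\rho).$$
In particular, the coefficients $a^j,a^0$ in (7) are $O(\rho^2)$ in the weighted metric.

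The field $Y$ preserves $dq\,dp$, and $\nabla^V\log\rho$ is bounded. Integration by parts therefore gives, for every compactly supported $s$ that is smooth up to the boundary,
$$\operatorname{Re}\langle s,B_bs\rangle=E(s)-\frac1{4b}\int_{\partial X}p_1|s|^2\,dq'dp. \tag{9}$$
Here $E$ is a continuous quadratic form on $H_1$, with $E(s)=\frac1{4b^2}\|s\|_1^2+O(\|s\|\,\|s\|_1)$.

For $s\in\mathcal C$ the boundary integrand is odd in $p_1$, so the integral vanishes. This proves (3) on $\mathcal C$ for large $C$, which we choose to work for both $b$ and $-b$. Lemma 4 extends (3) to $D(\bar B_b)$.

To prove surjectivity, let $f\in H$. By (3), $\|t\|_1\lesssim\|(C+B_{-b})t\|_{H_1^*}$ for $t\in\mathcal C$. So $(C+B_{-b})t\mapsto(f,t)_b$ is a well-defined bounded functional on a subspace of $H_1^*$. By Hahn–Banach it is represented by an element $\Phi s$ of $H_1$:
$$(s,(C+B_{-b})t)_b=(f,t)_b\qquad(t\in\mathcal C).$$
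By Lemma 3, $s\in D(\bar B_b)$ and $(C+B_b)s=f$. Thus $C+\bar B_b$ is accretive and has a bounded inverse $R_b$. It is therefore closed and maximal accretive.

We also need a weighted estimate. Let $s\in\mathcal C$ and $f=(C+B_b-i\lambda)s$. By (3), $\|s\|_1\lesssim\|f\|$, and by (1), $\|[B_b,\rho]s\|\lesssim\|s\|_1$. Applying (3) to $\rho s\in\mathcal C$ gives
$$\|\rho s\|_1^2\lesssim\|\rho^2s\|\,\|f\|+\|\rho s\|\,\|s\|_1\lesssim\|\rho s\|_1\|f\|.$$
By density,
$$\|\rho s\|_1\lesssim\|(C+B_b-i\lambda)s\|\qquad(s\in D(\bar B_b)). \tag{10}$$

## 4. Subelliptic estimates

Extend the coefficients $g^{ij}$ of $K$ to Lipschitz functions on $\mathbb R^n$ that stay close to $\delta^{ij}$. Write $H^\mu_x$ for $L^2(\mathbb R^n_v;H^\mu(\mathbb R^n_x))$.

**Lemma 5.** *Suppose $\sup|g^{ij}-\delta^{ij}|$ is small enough, depending only on $n$. If $V,\partial_v^2V,KV\in L^2(\mathbb R^{2n})$, then, uniformly in $\lambda\in\mathbb R$,*
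$$\|\partial_v^2V\|+\||D_x|^{2/3}V\|+\|(2b\,v\cdot\partial_x+i\lambda)V\|\lesssim\|(K-i\lambda)V\|. \tag{11}$$
*If moreover $KV\in H_x^{1/3}$, then $V\in H^1_x$.*

*Proof.* Let $\ell$ be a real affine function on $\mathbb R^n$, and put $r=|\nabla\ell|$. Take $\varphi\in C_c^\infty(\mathbb R^n)$ with $\|\varphi\|=1$, and put $\gamma=\|(-\Delta+i\ell)\varphi\|$. Then
$$\|\nabla\varphi\|^2\le\gamma,\qquad\|\Delta\varphi\|^2+\|\ell\varphi\|^2\le\gamma^2+2r\|\nabla\varphi\|,\qquad r\le2\|\ell\varphi\|\,\|\nabla\varphi\|.$$
The first inequality comes from pairing with $\varphi$. The second comes from expanding $\gamma^2$. The third comes from $\int|\varphi|^2\nabla\ell=-\int\ell\,\nabla|\varphi|^2$.

Together they give $r^2\le4\gamma^3+8r\gamma^{3/2}$. Hence
$$r\le9\gamma^{3/2},\qquad\|\Delta\varphi\|^2+\|\ell\varphi\|^2\le19\gamma^2.$$
By density these bounds hold whenever $\varphi\in H^2$ and $\ell\varphi\in L^2$.

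Take the Fourier transform in $x$ and $\ell(v)=-2b\,v\cdot\xi-\lambda$. This proves (11) when $g^{ij}=\delta^{ij}$. In general, the error $(g^{ij}-\delta^{ij})\partial_{v^i}\partial_{v^j}V$ is absorbed by the left side.

For the last claim put $\tau_yV=V(x+y,v)-V(x,v)$. Since $g^{ij}$ is Lipschitz, (11) gives
$$\||D_x|^{2/3}\tau_yV\|\lesssim\|\tau_yKV\|+|y|\,\|\partial_v^2V\|.$$
Square and integrate against $|y|^{-n-2/3}dy$ over $|y|<1$. By the finite-difference description of $H^{1/3}$, we get $|D_x|^{2/3}V\in H_x^{1/3}$. ∎

**End of the proof of Theorem 1.** Let $s\in\mathcal C$ and $f=(C+B_b-i\lambda)s$. Let $\chi(q)$ belong to a partition of unity subordinate to the charts. Put
$$W=\langle v\rangle^{(N_V-N_H)/2},\qquad U=W\,\widetilde{\chi s}.$$
The weight $W$ makes the Euclidean norm of $U$ comparable to the weighted norm of $\chi s$. The function $U$ is Lipschitz, compactly supported and smooth in $v$.

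The lower-order coefficients in (7) are $O(\rho^2)$, and $Y\chi=O(\rho)$. So (10) gives
$$\|(K-4ib^2\lambda)(\langle v\rangle^{-1}U)\|\lesssim\|f\|+\|\rho s\|_1\lesssim\|f\|.$$
Let $\hat U(\xi,v)$ be the Fourier transform of $U$ in $x$. By (10) and (11),
$$\|\partial_v^2(\langle v\rangle^{-1}U)\|+\|m\hat U\|\lesssim\|f\|,\qquad m=\langle v\rangle^2+\frac{|\xi|^{2/3}+|v\cdot\xi+2b\lambda|}{\langle v\rangle}. \tag{12}$$
From the definition of $m$ we read off, in turn,
$$\langle v\rangle\le m^{1/2},\qquad|\xi|\le(m\langle v\rangle)^{3/2}\le m^{9/4},\qquad\langle\lambda\rangle\lesssim\langle v\rangle(m+|\xi|)\lesssim m^{11/4}.$$
Therefore $\||D_x|^{4/9}U\|+\langle\lambda\rangle^{4/11}\|U\|\lesssim\|f\|$.

*The trace.* The substitution $\xi_1=\langle v\rangle^{9/2}\tau$ gives
$$\int m^{-2}d\xi_1\le\langle v\rangle^{1/2}\int(1+|\tau|^{2/3})^{-2}d\tau\lesssim\langle v\rangle^{1/2}.$$
Fourier inversion in $\xi_1$ and Cauchy–Schwarz then give $\|\langle v\rangle^{-1/4}U|_{x^1=0}\|\lesssim\|m\hat U\|$.

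*The $\mathcal W^{4/9}$ norm.* Let $T\ge1$ be the self-adjoint operator on $L^2(\mathbb R^n_v)$ with quadratic form $\|\langle v\rangle^2\varphi\|^2+\|\langle v\rangle\partial_v\varphi\|^2$. Put $\Lambda=(T-\Delta_x)^{1/2}$. Since $T$ commutes with $\Delta_x$,
$$\|\Lambda^{4/9}U\|^2\le\||D_x|^{4/9}U\|^2+\|T^{1/2}U\|^2\lesssim\|f\|^2,$$
where the last term is controlled by (10).

Choose a cutoff $\chi_1(x)$ equal to $1$ over the support of $U$. Read $\chi_1W^{-1}U$ as a section over the closed manifold containing $Q$, in the smoothly extended frame. Its restriction to $X$ is $\chi s$. Since $\nabla_{e_i}=\partial_{x^i}+O(|v|)\partial_v+O(1)$, the map $U\mapsto\chi_1W^{-1}U$ is bounded $L^2\to L^2$ and $D(\Lambda)\to\mathcal W^1$. By interpolation, $\|\chi s\|_{\mathcal W^{4/9}}\lesssim\|\Lambda^{4/9}U\|$.

Summing over the partition of unity proves (4) on $\mathcal C$. Lemma 4 extends (4) and (12) to $D(\bar B_b)$. The limiting trace is that of §2, because the latter is continuous for the norm $\|s\|_1+\|B_bs\|$.

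Finally, we have bounded $|D_x|^{4/9}U$, $\partial_vU$ and $\langle v\rangle U$ in $L^2$. So $R_b$ is compact by Rellich's theorem. ∎

## 5. Commutation under (R)

### 5.1 Two reductions

*One resolvent suffices.* A bounded operator $L$ commutes with a closed operator exactly when $L\oplus L$ preserves its graph. If one resolvent of $\bar B_b$ does this, so do the nearby ones, by the Neumann series. The spectrum is discrete, so all resolvents do by analytic continuation. Then so does the strong limit $e^{-t\bar B_b}=\lim_k(1+t\bar B_b/k)^{-k}$. Conversely, commutation of the semigroup gives that of a resolvent, by the Laplace transform.

*The differential suffices.* Let $P$ be $d_h$ or $\delta_b$, and take $s\in D(\bar P)$ and $t\in\mathcal C$. By (8), $R_{-b}$ is the transpose of $R_b$ for $(\cdot,\cdot)_b$. If $R_{-b}$ commutes with $\bar{P'}$, then
$$(R_bs,P't)_b=(s,P'R_{-b}t)_b=(Ps,R_{-b}t)_b=(R_bPs,t)_b.$$
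By Lemma 3, $R_b$ commutes with $\bar P$. Likewise, if $\bar{P'}$ has square zero, then $(Ps,P't)_b=0$ by (8), so $\bar P$ has square zero by Lemma 3.

The conditions in Theorem 2 do not involve $b$. It is therefore enough to prove parts 1 and 2 for $\bar d_h$, for all $b\neq0$.

### 5.2 Regularity

The next lemma does not need (R).

**Lemma 6.** *$R_b\,\mathcal C\subset D(\bar d_h)$.*

*Proof.* Let $f\in\mathcal C$ and $s=R_bf$. We first show by induction that $\rho^ks\in D(\bar B_b)$ for all $k$. If this holds for $k$, then $\rho^{k+1}s\in H_1$ by (10). Moreover
$$(C+B_b)\rho^{k+1}s=\rho^{k+1}f+O(\rho^k)\nabla^Vs+O(\rho^k)s\in H,$$
and (5) is preserved. This is the case $k+1$.

Let $\mathcal S^\mu$ be the space of functions $V$ with $\langle v\rangle^kV\in H_x^\mu$ for all $k$. Applying (10) and (12) to the sections $\rho^ks$ shows that $\partial_v^\alpha\widetilde{\chi s}\in\mathcal S^0$ for $|\alpha|\le2$ and every chart cutoff $\chi$.

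Take a cutoff $\chi_1$ equal to $1$ on $\operatorname{supp}\chi$. By (6) and (7),
$$K(\langle v\rangle^k\widetilde{\chi s})=4b^2\langle v\rangle^k\widetilde{\chi f}+c^j\partial_{v^j}\widetilde{\chi_1s}+c^0\,\widetilde{\chi_1s}. \tag{13}$$
The coefficients $c^j,c^0$ are Lipschitz in $x$ on each side of $x^1=0$, with polynomial bounds in $v$.

The right side of (13) is in $L^2$. So (11) gives $\widetilde{\chi s}\in\mathcal S^{2/3}$ for every $\chi$. The inequality
$$\||D_x|^{1/3}\partial_vV\|^2\le\||D_x|^{2/3}V\|\,\|\Delta_vV\|$$
then gives $\partial_v\widetilde{\chi s}\in\mathcal S^{1/3}$ for every $\chi$.

By the multiplier property, the right side of (13) is now in $H_x^{1/3}$. Lemma 5 gives $\widetilde{\chi s}\in\mathcal S^1$. Thus all first derivatives of $\widetilde{\chi s}$ lie in $\mathcal S^0$, and so does $\tilde d_h\widetilde{\chi s}$. By (6), $\chi s\in D(\bar d_h)$. ∎

### 5.3 Where the geometry enters

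**Lemma 7.** *If $\mathrm{II}=0$, then $d_h\mathcal D\subset\mathcal C$. If (R) holds, then also $\delta_{\pm b}\mathcal D\subset\mathcal C$.*

*Proof.* The coefficients of $d_h$ in our frame are universal smooth functions of $v$ and the 2-jet of $g$. Those of its derivative terms involve only the 1-jet. By transposition, the coefficients of $\delta_{\pm b}$ are universal smooth functions of $v$, the 2-jet of $g$ and the 1-jet of $G$.

By naturality, on $x^1>0$ the operator $\Sigma P\Sigma$ is the operator $P$ of the reflected metrics $g(-x^1,x')$ and $\nu^*G(-x^1,x')\nu$.

If $\mathrm{II}=0$, the even extension of $g$ is $C^2$. The extension of $G$ is continuous because $\nu$ is unitary. It is $C^1$ exactly when $-\nu^*(\partial_1G)\nu=\partial_1G$ on the boundary, that is, when $\nu\omega_1\nu=-\omega_1$.

So under the stated hypotheses $\tilde P$ has continuous coefficients. If $\tilde s$ is smooth, then $\widetilde{Ps}=\tilde P\tilde s$ is continuous. This says that $SPs=Ps$ on $\partial X$. ∎

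If $\mathrm{II}=0$, Lemma 7 shows that $d_h$ maps the core $\mathcal D$ into the closed subspace $\ker\bar d_h$. So $\bar d_h$ has square zero.

Now assume (R), and let $s,t\in\mathcal D$. By Lemma 7, we may apply (8) to their images under $d_h$ and $\delta_{\pm b}$. Since $d_h^2=\delta_{-b}^2=0$, we get
$$(d_hs,B_{-b}t)_b=\tfrac14(\delta_bd_hs,\delta_{-b}t)_b=(B_bs,\delta_{-b}t)_b .$$
By Lemma 4, the equality of the two outer terms extends to all $s\in D(\bar B_b)\cap D(\bar d_h)$.

By Lemma 6 we may take $s=R_bf$ with $f\in\mathcal C$. Then
$$(d_hR_bf,(C+B_{-b})t)_b=(f,\delta_{-b}t)_b=(d_hf,t)_b=(R_bd_hf,(C+B_{-b})t)_b .$$
The space $(C+B_{-b})\mathcal D$ is dense in $H$, so $\bar d_hR_bf=R_bd_hf$. Since $\bar d_h$ is closed with core $\mathcal C$, the resolvent $R_b$ commutes with $\bar d_h$.

This proves the "if" statements of Theorem 2.

## 6. Necessity

We work in a boundary chart, in the coordinates $(q,p)$. Call an $\mathfrak f$-valued function on $\partial X$ *even* or *odd* according to its parity under $S$. For $u=e^{-h}w$ of degree zero,
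$$d_hu=e^{-h}\big((e_iw)\,e^i+(\partial_{p_j}w)\,\hat e_j\big).$$

For $j\ge2$, the field $e_j$ is tangent to $\partial X$. There it is the sum of a field that preserves parity and the parity-reversing field
$$T_j=\sum_{k\ge2}\mathrm{II}_{jk}\,(v^k\partial_{p_1}-p_1\partial_{p_k}).$$
This follows from $\Gamma^k_{j1}=g^{kl}\mathrm{II}_{jl}$ and $\Gamma^1_{jk}=-\mathrm{II}_{jk}$.

Let $w_0$ be an even test function on $\partial X\cap\{p_1\ne0\}$. Its restriction to $\{p_1>0\}$ is arbitrary.

**Part 2.** If $\mathrm{II}\ne0$, choose $w_0$ and $j$ with $T_jw_0\ne0$. Let $w$ be a smooth compactly supported extension of $w_0$. Then $u=e^{-h}w\in\mathcal C$, but the coefficient of $e^j$ in $d_hu$ is not even. So $d_hu\notin D(\bar d_h)$. This completes part 2.

**Part 3.** Suppose such a realization exists. If $u$ has degree zero and $u,B_bu\in\mathcal C$, take $f=(z-B_b)u\in\mathcal C$. Then $d_hu$ lies in the domain of the realization. So there is a constant $C'$ such that
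$$\operatorname{Re}\langle d_hu,B_bd_hu\rangle\ge-C'\|d_hu\|^2\qquad\text{for all such }u. \tag{14}$$
We deduce (R) from (14).

Differentiating $\nu^*G\nu=G$ along $\partial Q$ shows that $\omega_j$ commutes with $\nu$ for $j\ge2$. Put
$$Z=\sum_{j\ge2}v^jT_j+\tfrac14(\omega_1+\nu\omega_1\nu)\,\partial_{p_1}.$$
If $w|_{\partial X}=w_0$, then by (2) the odd part of $B_b(e^{-h}w)|_{\partial X}$ is
$$-\frac{e^{-h}}{2b}\big(p_1(e_1w)_{\rm even}+Zw_0\big).$$
The function $a=-Zw_0/p_1$ is an even test function. Choose a smooth compactly supported $w$ with $w=w_0$ and $e_1w=a$ on $\partial X$, and put $u=e^{-h}w$.

Take $\psi\in C_c^\infty(\mathbb R)$ with $\psi(0)=0$ and $\psi'(0)=1$. For $\tau\in\mathbb R$ set
$$w_\varepsilon=w+\tau\varepsilon\,\psi(q^1/\varepsilon)\,p_1a(q',p),\qquad u_\varepsilon=e^{-h}w_\varepsilon .$$
On $\partial X$ we have $w_\varepsilon=w_0$ and $e_1w_\varepsilon=(1+\tau p_1)a$. The even part of $e_1w_\varepsilon$ is still $a$, so $u_\varepsilon,B_bu_\varepsilon\in\mathcal C$.

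The difference $d_hu_\varepsilon-d_hu$ and its vertical derivatives are bounded and supported in a layer of width $O(\varepsilon)$. Hence $d_hu_\varepsilon\to d_hu$ in $H_1$. On $\partial X$ only the coefficient of $e^1$ has changed. Since $|a|^2$ is even in $p_1$,
$$\int_{\partial X}p_1|d_hu_\varepsilon|^2=\int_{\partial X}p_1|d_hu|^2+2\tau M,\qquad M=\int_{\partial X}p_1^2\,\rho^{-1}e^{-2h}|a|^2 .$$

Apply (14) to $u_\varepsilon$, use (9), and let $\varepsilon\to0$. We obtain
$$\operatorname{Re}\langle d_hu,B_bd_hu\rangle-\frac{\tau M}{2b}\ge-C'\|d_hu\|^2\qquad\text{for all }\tau\in\mathbb R .$$
This forces $M=0$, so $Zw_0=0$.

Since $w_0$ is arbitrary on $\{p_1>0\}$, all coefficients of $Z$ vanish there. For $k\ge2$, the coefficient of $\partial_{p_k}$ is $-p_1\sum_j\mathrm{II}_{jk}v^j$. Hence $\mathrm{II}=0$. The coefficient of $\partial_{p_1}$ then gives $\omega_1+\nu\omega_1\nu=0$. This is (R), and part 3 is proved.

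**Part 1.** If $\bar B_b$ commutes with $\bar d_h$, its restriction to 1-forms is a realization of the kind considered in part 3, by (3). So (R) holds. This completes the proof of Theorem 2. ∎
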